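# Twisted groupoid spectra as quotients of spaces of characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The primitive spectrum of the twisted C\*-algebra of any amenable, second countable, locally compact Hausdorff groupoid with abelian isotropy is shown to be an open topological quotient of an explicit space of characters. For the trivial twist, this confirms a conjecture of van Wyk and Williams that had been proved for étale groupoids. As an application, the primitive spectrum of every second countable locally compact metabelian group is determined, together with its topology.

## Introduction

The ideals of a C\*-algebra $A$ correspond to the open subsets of $\operatorname{prim}A$, its space of primitive ideals. When $A$ comes from an amenable groupoid $G$, every point of this space is induced from an isotropy group [15]. How are these points glued together? The difficulty is that isotropy groups vary discontinuously.

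Williams [21] answered the question for actions of abelian groups. Answers are also known for continuously varying isotropy [8, 10] and for various Deaconu–Renault groupoids [4, 19]. Van Wyk and Williams [20] proposed a description for all amenable groupoids with abelian isotropy, and verified it under additional hypotheses. Christensen and Neshveyev proved their conjecture for étale groupoids [5], and then treated étale groupoids whose isotropy groups have local polynomial growth [6]. To the best of our knowledge, the conjecture has remained open beyond the étale case, even for actions of Lie groups.

Less is known in the presence of a twist. There are results on two-step nilpotent groups [3] and simplicity criteria [2, 17]. A twist given by a locally constant cocycle on an étale groupoid can in principle be handled through [6], but a general twist is not of this kind. In this paper we prove the conjecture in full, and we allow an arbitrary twist.

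To state the result, let $\Sigma$ be a twist over $G$, that is, a central extension of $G$ by the circle $\mathbb T$, and let $A$ be the twisted C\*-algebra. For a unit $u$, let $Z_u$ be the center of the isotropy group of $\Sigma$ at $u$. Let $E$ be the set of pairs $(u,\chi)$, where $\chi$ is a character of $Z_u$ restricting to the identity on $\mathbb T$. A sequence $(u_n,\chi_n)$ tends to $(u,\chi)$ if $u_n\to u$ and the $\chi_n$ tend to $\chi$ along all sequences of central elements *whose limit is again central*. Our main result (4.6) is that induction gives a continuous open surjection
$$E\longrightarrow \operatorname{prim}A,$$
and that two points have the same image exactly when their $G$-orbits have the same closure.

The proof has a parallel in the work of Goodearl and Letzter [11] on quantum affine spaces. On each of finitely many strata, they control the ideals of a twisted group algebra by the radical of its commutator bicharacter. They then glue the strata by comparing these radicals where they overlap, and so present a noncommutative spectrum as a quotient of a commutative one. Here the strata are the orbits of $G$, and the radicals are the groups $Z_u/\mathbb T$. There are two steps.

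(I) Over one orbit, a primitive ideal is determined by a character of $Z_u$. A representation induced from an abelian subgroup $K$ weakly contains this primitive ideal whenever the two characters agree on the overlap $K\cap Z_u$.

(II) Agreement on such overlaps, with $K$ a limit of subgroups from other orbits, accounts for all of the gluing.

Step I combines classical facts of Fell [9] and Green [12]. Step II is the new part. The finiteness arguments of [11] are unavailable, and so are the point masses and open bisections on which [5] relies. We replace them by an average over central elements, transported along a compact piece of one orbit.

Section 1 contains a topological lemma, and Section 2 sets up the groupoid machinery. Steps I and II occupy Sections 3 and 4. In Section 5 we use the square root cocycle of [11] to obtain a twisted form of Williams's theorem. Section 6 treats Deaconu–Renault groupoids and metabelian groups.

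All groups and groupoids, and the spaces $X$ on which they act, are second countable, locally compact and Hausdorff. Ideals are closed and two-sided, and characters are continuous and unitary.

## 1. Quotients of primitive spectra

We first isolate the property of closures from which the topological conclusions will follow.

**1.1.** Let $E$ be a topological space with an equivalence relation. Call the classes *orbits*, and call a union of orbits *stable*. Let $A$ be a C\*-algebra, and let $p:E\to\operatorname{prim}A$ be a surjection that is constant on orbits. For $Y\subseteq E$, set
$$h(Y)=\Big\{e\in E \;\Big|\; p(e)\supseteq\bigcap_{y\in Y}p(y)\Big\}=p^{-1}\big(\,\overline{p(Y)}\,\big).$$

**1.2 Lemma.** *Suppose that $h(Y)=\overline Y$ for every stable set $Y$.*

(a) *The map $p$ is continuous and open. In particular, it is a topological quotient map.*

(b) *Two points have the same image if and only if their orbits have the same closure.*

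(c) *The rule $I\mapsto\{e\mid I\not\subseteq p(e)\}$ is a lattice isomorphism from the ideals of $A$ onto the open stable subsets of $E$.*

*Proof.* (a) If $W\subseteq\operatorname{prim}A$ is closed, then $Y=p^{-1}(W)$ is stable and $\overline Y=h(Y)=Y$. Thus $p$ is continuous.

Now let $U\subseteq E$ be open, and let $Y$ be the complement of $p^{-1}p(U)$. The set $\overline Y=h(Y)$ misses $U$ and is a union of fibers of $p$, so it misses $p^{-1}p(U)$. Hence $h(Y)=Y$. This means that $p(Y)$ is closed, and so $p(U)$ is open.

(b) The closure of the orbit of $e$ is $\{e'\mid p(e')\supseteq p(e)\}$.

(c) By hypothesis, every closed stable set is the preimage of a closed subset of $\operatorname{prim}A$. ∎

## 2. Twists and spaces of subgroups

In this section we define the space of characters and relate its convergence to convergence of subgroups. General background can be found in [22].

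**2.1.** Let $G$ be a groupoid with a Haar system and unit space $G^0$, and assume that its isotropy groups are abelian. Let $\Sigma$ be a *twist* over $G$. Thus $\Sigma$ is a groupoid with the same units, there is a continuous open epimorphism $\Sigma\to G$ with kernel $G^0\times\mathbb T$, and $t\gamma=\gamma t$ for all $t\in\mathbb T$ and $\gamma\in\Sigma$.

Write $r,s$ for the range and source maps of $\Sigma$, and set
$$\Sigma^x=r^{-1}(x),\qquad \Sigma_x=s^{-1}(x),\qquad H_x=\Sigma^x\cap\Sigma_x .$$
Let $Z_x$ be the center of $H_x$. Then $\mathbb T\subseteq Z_x$, and $H_x/\mathbb T$ is abelian.

The Haar system of $G$ and the Haar probability measure of $\mathbb T$ give a left invariant Haar system $(\lambda^x)$ on $\Sigma$. In particular, $r$ and $s$ are open. Inversion carries $(\lambda^x)$ to a right invariant system $(\lambda_x)$. For $f\in C_c(\Sigma)$, the norm in $C^*(\Sigma)$ is at most
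$$\|f\|_I=\sup_x\,\max\Big(\int|f|\,d\lambda^x,\ \int|f|\,d\lambda_x\Big).$$

**2.2.** Let $A_c$ be the set of $f\in C_c(\Sigma)$ such that $f(t\gamma)=\bar t f(\gamma)$ for all $t$ and $\gamma$. The *twisted C\*-algebra* $A=C^*(G;\Sigma)$ is the closure of $A_c$ in $C^*(\Sigma)$. The circle acts on $C^*(\Sigma)$ by central unitary multipliers, and $A$ is the direct summand on which $t$ acts as the scalar $t$. (The opposite sign convention, also in use, replaces $\Sigma$ by the conjugate twist.) If $\Sigma=G\times\mathbb T$, then $A=C^*(G)$.

**2.3.** Let $E$ be the set of pairs $(u,\chi)$, where $u\in G^0$ and $\chi$ is a character of $Z_u$ with $\chi(t)=t$ for $t\in\mathbb T$. An element $\gamma\in\Sigma_u$ sends $(u,\chi)$ to $(r(\gamma),\chi(\gamma^{-1}\,\cdot\,\gamma))$. This action factors through $G$, and it defines the orbits in $E$.

Write $(u_n,\chi_n)\rightsquigarrow(u,\chi)$ if $u_n\to u$ and the following holds for every subsequence $(n_j)$:
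$$z_j\in Z_{u_{n_j}},\quad z\in Z_u,\quad z_j\to z\text{ in }\Sigma\qquad\Longrightarrow\qquad\chi_{n_j}(z_j)\to\chi(z).$$
Declare a subset of $E$ to be closed if it contains all $\rightsquigarrow$-limits of its sequences. This defines a topology, since the relation $\rightsquigarrow$ passes to subsequences.

**2.4.** The closed subsets of $\Sigma$ form a compact metrizable space in the Fell topology. In this space, $K_n\to K$ means two things: each point of $K$ is the limit of a sequence $k_n\in K_n$, and each limit of such a sequence taken along a subsequence of indices lies in $K$.

Let $\mathcal S$ be the subspace consisting of the closed abelian subgroups of the groups $H_x$.**Lemma.** (a) *A nonempty limit $K$ of groups $K_n\in\mathcal S$ lies in $\mathcal S$, and the units of the $K_n$ converge to the unit of $K$. Consequently, a sequence in $\mathcal S$ with convergent units has a convergent subsequence in $\mathcal S$, and $\{K\in\mathcal S\mid u\in K\}$ is compact for each unit $u$.*

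(b) *If $\mathcal F\subseteq\mathcal S$ is invariant under conjugation by $\Sigma$, then so is its closure $\overline{\mathcal F}$ in $\mathcal S$.*

(c) *Let $(u_n,\chi_n)$ and $(u,\chi)$ lie in $E$, and suppose that $\ker\chi_n\to K$ with $u\in K$. Then $(u_n,\chi_n)\rightsquigarrow(u,\chi)$ if and only if $K\cap Z_u\subseteq\ker\chi$.*

*Proof.* (a) If $k_n\in K_n$ and $k_n\to k$, then the units $r(k_n)=s(k_n)$ converge to $r(k)=s(k)$. Products, inverses and commutativity pass to the limit.

(b) Let $K_n\to K$ with units $u_n\to u$, and let $\gamma\in\Sigma_u$. Since $s$ is open, we may pass to a subsequence and find $\gamma_n\in\Sigma_{u_n}$ tending to $\gamma$. Then $\gamma_nK_n\gamma_n^{-1}\to\gamma K\gamma^{-1}$.

(c) Each element of $K\cap Z_u$ is a limit of elements of the groups $\ker\chi_n$, which gives one implication. Conversely, assume the inclusion, and let $z_j\to z$ be as in (2.3). If $t$ is a cluster point of $\chi_{n_j}(z_j)$, then $\bar tz\in K\cap Z_u$, and so $t=\chi(z)$. ∎

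**2.5.** Let $K\in\mathcal S$ have unit $w$. Dividing $\lambda_w$ by a Haar measure of $K$ gives a measure on $\Sigma_w/K$. The representation of $C^*(\Sigma)$ induced from the trivial character of $K$ acts on $L^2(\Sigma_w/K)$ by
$$(\pi_K(f)\xi)(\gamma)=\int f(\eta)\,\xi(\eta^{-1}\gamma)\,d\lambda^{r(\gamma)}(\eta).$$
Conjugate subgroups give equivalent representations. The next lemma is a case of the continuity of induction (cf. [9, 20]).

**Lemma.** *If $K_n\to K$ in $\mathcal S$, then $\|\pi_K(a)\|\le\liminf\|\pi_{K_n}(a)\|$ for all $a\in C^*(\Sigma)$.*

*Proof.* For $g\in C_c(\Sigma)$, set $g_K(\gamma)=\int_Kg(\gamma k)\,dk$. These vectors are dense in $L^2(\Sigma_w/K)$, and
$$\langle g_K,g'_K\rangle=\int_K(g'^**g)(k)\,dk,\qquad \pi_K(f)g_K=(f*g)_K .$$
Haar measures can be normalized so that $\int_{K_n}f\to\int_Kf$ for all $f\in C_c(\Sigma)$; see [18, §1]. The norms of the vectors $g_{K_n}$ and the corresponding matrix coefficients then converge. This proves the inequality on $C_c(\Sigma)$, and it extends by density. ∎

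## 3. Twisted abelian groups

We next work at a single unit $u$, where the twisted isotropy group plays the part that a quantum torus plays in [11]. Write $H=H_u$ and $Z=Z_u$, and fix $(u,\chi)\in E$.

The first lemma is known (cf. [12, Proposition 34]). We give the short proof, which parallels [11, (3.8)].

**3.1 Lemma.** *Every unitary representation $\pi$ of $H$ on which $Z$ acts through $\chi$ is weakly equivalent to $\operatorname{Ind}_Z^H\chi$.*

*Proof.* For $h\in H$, the rule $\sigma_h(g)=hgh^{-1}g^{-1}\in\mathbb T$ defines a character of $H/Z$, and $\pi(h)$ implements an equivalence $\pi\otimes\sigma_h\cong\pi$. The $\sigma_h$ form a subgroup of the dual of $H/Z$ that separates points, and so this subgroup is dense.

For $f\in C_c(H)$, the number $\|(\pi\otimes\theta)(f)\|=\|\pi(\theta f)\|$ depends continuously on the character $\theta$ of $H/Z$. It is therefore constant. Hence $\pi$ is weakly equivalent to
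$$\int^\oplus\pi\otimes\theta\,d\theta\cong\operatorname{Ind}_Z^H(\pi|_Z),$$
which is a multiple of $\operatorname{Ind}_Z^H\chi$. ∎

**3.2 Lemma.** *Let $K$ be a closed abelian subgroup of $H$ with $K\cap Z\subseteq\ker\chi$. Then $\operatorname{Ind}_Z^H\chi$ is weakly contained in $\operatorname{Ind}_K^H1$.*

*Proof.* The closure $M$ of $KZ$ is abelian. The homomorphism $Z/(K\cap Z)\to M/K$ is injective, so its dual has dense image. Thus there are characters $\psi_n$ of $M/K$ such that $\psi_n|_Z\to\chi$. Since the dual of $\mathbb T$ is discrete, we may assume that each $\psi_n$ is the identity on $\mathbb T$.

Each $\psi_n$ is weakly contained in $\operatorname{Ind}_K^M1$, so $\operatorname{Ind}_M^H\psi_n$ is weakly contained in $\operatorname{Ind}_K^H1$. By (3.1), the representation $\operatorname{Ind}_M^H\psi_n$ is weakly equivalent to $\operatorname{Ind}_Z^H(\psi_n|_Z)$. The lemma now follows from the continuity of induction from $Z$ to $H$. ∎

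**3.3.** Induction from isotropy subgroups to $\Sigma$ preserves weak containment and may be carried out in stages [14]. We also need two theorems of Ionescu and Williams, which hold for any groupoid with a Haar system under our standing conventions.

(a) A representation induced from an irreducible representation of an isotropy group is irreducible [14].

(b) If the groupoid is amenable, then every primitive ideal of its C\*-algebra is the kernel of such a representation [15].

If $G$ is amenable in the sense of [1], then so is $\Sigma$, since approximate invariant means on $G$ pull back to $\Sigma$.

For $(u,\chi)\in E$, set
$$p(u,\chi)=A\cap\ker\operatorname{Ind}_{Z_u}^\Sigma\chi .$$

**Proposition.** *The ideal $p(u,\chi)$ is primitive in $A$ and equals $A\cap\ker\pi_{\ker\chi}$. The map $p:E\to\operatorname{prim}A$ is constant on orbits, and it is surjective if $G$ is amenable.*

*Proof.* Since $Z_u=\ker\chi\times\mathbb T$, we have $\pi_{\ker\chi}\cong\bigoplus_{m\in\mathbb Z}\operatorname{Ind}_{Z_u}^\Sigma\chi^m$. Only the summand $m=1$ is nonzero on $A$. This gives the stated equality, and hence constancy on orbits.

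Choose an irreducible representation $\pi$ of $H_u$ weakly contained in $\operatorname{Ind}_{Z_u}^{H_u}\chi$. Its central character is $\chi$. By (3.1), $p(u,\chi)$ is the kernel in $A$ of $\operatorname{Ind}_{H_u}^\Sigma\pi$. This representation is irreducible by (a), and it is nonzero on $A$.

Suppose that $G$ is amenable. By (b), every primitive ideal of $A$ is the kernel of some $\operatorname{Ind}_{H_u}^\Sigma\pi$ with $\pi$ irreducible and $\pi(t)=t$ for $t\in\mathbb T$. By Schur's lemma, $\pi$ has a central character $\chi$. By (3.1), the ideal in question is $p(u,\chi)$. ∎

## 4. Gluing the orbits

We now determine the closures of stable sets. One direction follows at once from the preceding sections. For the other, we construct elements of $A$ that are large in one given representation and uniformly small in a whole family of others.

**4.1 Proposition.** *If $e_n\rightsquigarrow e$ in $E$, then $p(e)\supseteq\bigcap_np(e_n)$.*

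*Proof.* Write $e_n=(u_n,\chi_n)$ and $e=(u,\chi)$. By (2.4a), we may assume that $\ker\chi_n\to K$ in $\mathcal S$. Then $K\cap Z_u\subseteq\ker\chi$ by (2.4c). An element of $\bigcap_n p(e_n)$ is annihilated by $\pi_K$, by (2.5). It is then annihilated by $\operatorname{Ind}_{Z_u}^\Sigma\chi$, by (3.2) and induction in stages. ∎

**4.2.** Through (4.5), fix $(u,\chi)\in E$ and a conjugation invariant set $\mathcal F\subseteq\mathcal S$, and assume that
$$K\cap Z_u\not\subseteq\ker\chi\qquad\text{for every }K\in\overline{\mathcal F}\text{ with }u\in K.\tag{$*$}$$

Set $\rho=\pi_{\ker\chi}$. For a compact set $C\subseteq\Sigma_u$ with $D=r(C)$, let $1_D$ be the projection on $L^2(\Sigma_u/\ker\chi)$ given by multiplication by the characteristic function of $r^{-1}(D)$. These projections increase strongly to the identity as $C$ grows. We may therefore fix $C$ and $a_0\in A_c$ such that
$$\|1_D\,\rho(a_0)\|=1.$$

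For $z\in Z_u$ and $x\in r(\Sigma_u)$, set $z_x=\gamma z\gamma^{-1}$, where $\gamma\in\Sigma_u\cap\Sigma^x$. Because $z$ is central, $z_x$ does not depend on $\gamma$, and it lies in $Z_x$. The map $x\mapsto z_x$ is continuous on $D$, since $r:C\to D$ is a quotient map.

For a function $g$ on $r^{-1}(D)$, define
$$(\tau_zg)(\eta)=g(z_{r(\eta)}\eta)=g(\eta z_{s(\eta)}),\qquad\eta\in r^{-1}(D).$$
This is an action of $Z_u$ on $C_c(r^{-1}(D))$, and we also apply it to restrictions of functions on $\Sigma$. Let $\|g\|_D$ be the $I$-norm of the extension of $g$ by zero. By the first formula for $\tau_z$, it preserves integrals against $\lambda^x$. By the second, it preserves integrals against $\lambda_x$. Hence
$$\|\tau_zg\|_D=\|g\|_D.\tag{1}$$

If $\gamma\in\Sigma_u$ and $x=r(\gamma)\in D$, then left invariance gives
$$\int(\tau_za_0)(\eta)\,\xi(\eta^{-1}\gamma)\,d\lambda^x(\eta)=(\rho(a_0)\xi)(\gamma z)=\overline{\chi(z)}\,(\rho(a_0)\xi)(\gamma).\tag{2}$$
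The last equality holds because $\rho(a_0)\xi$ is invariant under $\ker\chi$, while $a_0\in A_c$ and $Z_u=\ker\chi\times\mathbb T$.

Finally, fix a compact neighborhood $U_0$ of $u$ in $H_u$. Choose $c\ge0$ in $C_c(\Sigma)$ equal to $1$ on the compact set $\operatorname{supp}a_0\cup(CU_0C^{-1})^{-1}\operatorname{supp}a_0$. Put
$$M=2\|a_0\|_I+3\|c\|_I .$$

**4.3 Lemma.** *Let $\varepsilon>0$. There exist $a\in A_c$, a function $b\ge0$ in $C_c(\Sigma)$, and a compact set $L_0\subseteq\Sigma$ with the following properties.*

(a) *$1_D\,\rho(a)=1_D\,\rho(a_0)$.*

(b) *$\|b\|_D\le M\varepsilon$.*

(c) *For each $K\in\overline{\mathcal F}$ with unit $x\in D$, there are $k\in K\cap L_0$ and $t\in\mathbb T$ with $|t-1|\ge1$ such that*
$$|t\,a(k\eta)-a(\eta)|\le b(\eta)\qquad\text{for all }\eta\in\Sigma^x.$$

*Proof.* By compactness and the choice of $c$, there is a compact neighborhood $U\subseteq U_0$ of $u$ in $H_u$ such that
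$$|a_0(\gamma v\gamma^{-1}\eta)-a_0(\eta)|\le\varepsilon\,c(\eta)\qquad(v\in U,\ \gamma\in C,\ \eta\in\Sigma^{r(\gamma)}).\tag{3}$$

By $(*)$, each $K\in\overline{\mathcal F}$ containing $u$ has an element $z\in Z_u$ with $\chi(z)\ne1$. Replacing $z$ by a power, we may assume that $|\chi(z)-1|\ge1$. These groups $K$ form a compact set, by (2.4a), and among them the condition of meeting the interior of $zU$ in $H_u$ is open. Hence there are $z_1,\dots,z_m\in Z_u$, with $|\chi(z_i)-1|\ge1$, such that every such $K$ meets some $z_iU$.

Choose an integer $N>m$ with $m/N\le\varepsilon$, and write $z^j=z_1^{j_1}\cdots z_m^{j_m}$ for $j\in\mathbb Z^m$. On $r^{-1}(D)$, define
$$a=N^{-m}\sum_{j\in\{0,\dots,N-1\}^m}\chi(z^j)\,\tau_{z^j}a_0,$$
$$b=\sum_{i=1}^m\big|\chi(z_i)\tau_{z_i}a-a\big|\;+\;\varepsilon N^{-m}\sum_{j\in\{0,\dots,N\}^m}\tau_{z^j}c .$$
These functions are continuous and compactly supported on the closed set $r^{-1}(D)$. Extend them to $\Sigma$ by Tietze's theorem, with compact support and with $b\ge0$. After averaging the extension of $a$ over $\mathbb T$, we may assume that $a\in A_c$.

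(a) This follows from (2).

(b) The difference $\chi(z_i)\tau_{z_i}a-a$ telescopes to $2N^{m-1}$ terms, each of the form $\pm N^{-m}\chi(z)\tau_za_0$. By (1),
$$\|b\|_D\le\frac{2m}{N}\|a_0\|_I+\varepsilon\Big(1+\frac1N\Big)^m\|c\|_I\le M\varepsilon .$$

(c) Put $L_0=\bigcup_iCz_iUC^{-1}$, and choose $\gamma\in C$ with $r(\gamma)=x$. By (2.4b), the group $\gamma^{-1}K\gamma$ lies in $\overline{\mathcal F}$, so it contains some $z_iv$ with $v\in U$. Take $k=\gamma z_iv\gamma^{-1}$ and $t=\chi(z_i)$. Since $Z_x$ is central in $H_x$,
$$a(k\eta)=N^{-m}\sum_{j\in\{0,\dots,N-1\}^m}\chi(z^j)\,a_0\big(\gamma v\gamma^{-1}\,(z^jz_i)_x\,\eta\big).$$
By (3), this differs from $(\tau_{z_i}a)(\eta)$ by at most $\varepsilon N^{-m}\sum_j(\tau_{z^jz_i}c)(\eta)$, which is at most the last summand in the definition of $b$. The first sum in $b$ bounds $|t\,\tau_{z_i}a-a|$. ∎

The estimate in (4.3c) concerns only units in $D$. We now spread it to nearby orbits.

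**4.4 Lemma.** *Retain the notation of* (4.3). *There are a neighborhood $V$ of $D$ in $G^0$ and a function $d\ge0$ in $C_c(\Sigma)$, with $\|d\|_I\le\varepsilon$, such that the following holds. For each $K\in\mathcal F$ with unit $y\in V$, there are $k\in K$ and $t\in\mathbb T$ with $|t-1|\ge1$ and*
$$|t\,a(k\eta)-a(\eta)|\le b(\eta)+d(\eta)\qquad\text{for all }\eta\in\Sigma^y.$$

*Proof.* Let $L$ be a compact neighborhood of $L_0$, and put $L'=\operatorname{supp}a\cup L^{-1}\operatorname{supp}a$. Choose $d\ge 0$ strictly positive on the compact set $L'$, and rescale it so that $\|d\|_I\le\varepsilon$.

Suppose that no neighborhood $V$ works. Then the conclusion fails for a sequence $K_n\in\mathcal F$ whose units $y_n$ converge to a point $x\in D$. By (2.4a), we may assume that $K_n\to K\in\overline{\mathcal F}$. Take $k$ and $t$ for $K$ as in (4.3c), and choose $k_n\in K_n$ tending to $k$. For large $n$ we have $k_n\in L$, and there is $\eta_n\in\Sigma^{y_n}$ with
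$$|t\,a(k_n\eta_n)-a(\eta_n)|>b(\eta_n)+d(\eta_n).$$
The left side is nonzero, so $\eta_n\in L'$. A cluster point $\eta\in L'\cap\Sigma^x$ of the $\eta_n$ then satisfies
$$|t\,a(k\eta)-a(\eta)|\ge b(\eta)+d(\eta)>b(\eta),$$
contrary to (4.3c). ∎

**4.5 Proposition.** *Under the assumption $(*)$, the ideal $p(u,\chi)$ does not contain $A\cap\bigcap_{K\in\mathcal F}\ker\pi_K$.*

*Proof.* Let $\varepsilon>0$, and take $a,b,d,V$ from (4.3) and (4.4). Choose $\varphi_n\in C_c(G^0)$, supported in $V$ and with values in $[0,1]$, decreasing pointwise to the characteristic function of $D$. The functions
$$x\mapsto\int(\varphi_n\circ r)\,b\,d\lambda^x\qquad\text{and}\qquad x\mapsto\int(\varphi_n\circ r)\,b\,d\lambda_x$$
are continuous and compactly supported. By (4.3b), they decrease to functions bounded by $M\varepsilon$. The sets on which they are at least $(M+1)\varepsilon$ are thus compact and decrease to the empty set, so they are empty for some $n$. Put $\varphi=\varphi_n\circ r$ for this $n$. Then
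$$\|\varphi\,(b+d)\|_I\le(M+2)\varepsilon .$$

Set $f=\varphi a\in A_c$. Since $f=a$ on $r^{-1}(D)$, it follows from (4.3a) that
$$\|\rho(f)\|\ge\|1_D\,\rho(f)\|=1.$$

Now let $K\in\mathcal F$ have unit $w$. Take $\xi\in C_c(\Sigma_w/K)$, and put $\zeta=\pi_K(a)\xi$. Consider $\gamma\in\Sigma_w$ with $y=r(\gamma)\in V$, and apply (4.4) to $\gamma K\gamma^{-1}\in\mathcal F$ to obtain $k$ and $t$. Since $k\gamma\in\gamma K$, left invariance gives
$$\zeta(\gamma)=\zeta(k\gamma)=\int a(k\eta)\,\xi(\eta^{-1}\gamma)\,d\lambda^y(\eta).$$
Consequently,
$$|\zeta(\gamma)|\le|(t-1)\zeta(\gamma)|=\Big|\int\big(t\,a(k\eta)-a(\eta)\big)\,\xi(\eta^{-1}\gamma)\,d\lambda^y(\eta)\Big|\le\big(\pi_K(b+d)|\xi|\big)(\gamma).$$
Multiplying by $\varphi(\gamma)$, we obtain $|\pi_K(f)\xi|\le\pi_K(\varphi(b+d))|\xi|$ at every point of $\Sigma_w/K$. Hence
$$\|\pi_K(f)\|\le(M+2)\varepsilon\qquad\text{for all }K\in\mathcal F .$$

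An inclusion of the kernels in question would force $\|\rho(f)\|\le\sup_K\|\pi_K(f)\|$ for all $f\in A$. Since $M$ does not depend on $\varepsilon$, this is impossible. ∎

We can now assemble the main theorem.

**4.6 Theorem.** *Let $G$ be an amenable, second countable, locally compact Hausdorff groupoid with a Haar system and abelian isotropy groups. Let $\Sigma$ be a twist over $G$, and let $A=C^*(G;\Sigma)$. Then*
$$p:E\longrightarrow\operatorname{prim}A,\qquad (u,\chi)\longmapsto A\cap\ker\operatorname{Ind}_{Z_u}^\Sigma\chi,$$
*is a continuous open surjection. For a $G$-invariant set $Y\subseteq E$ and a point $e\in E$, the following are equivalent:*

(a) *$p(e)$ lies in the closure of $p(Y)$;*

(b) *$e_n\rightsquigarrow e$ for some sequence $(e_n)$ in $Y$;*

(c) *$e\in\overline Y$.*

*Two points of $E$ have the same image if and only if their orbits have the same closure, and the ideals of $A$ correspond bijectively to the open invariant subsets of $E$.*

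*Proof.* The map $p$ is surjective by (3.3), and (b) implies (a) by (4.1).

Assume (a), write $e=(u,\chi)$, and set $\mathcal F=\{\ker\chi'\mid(u',\chi')\in Y\}$. By (3.3) and (4.5), condition $(*)$ fails. Thus some $K\in\overline{\mathcal F}$ contains $u$ and satisfies $K\cap Z_u\subseteq\ker\chi$. Write $K$ as the limit of a sequence in $\mathcal F$. Then (b) follows from (2.4c).

So the set $h(Y)$ of (1.1) is the set of $\rightsquigarrow$-limits of sequences in $Y$. In particular, $Y\subseteq h(Y)\subseteq\overline Y$. Moreover, $h(Y)$ is invariant and $h(h(Y))=h(Y)$, so $h(Y)$ is closed. Hence $h(Y)=\overline Y$, and the remaining assertions follow from (1.2). ∎

**4.7 Remark.** When the twist is trivial, $E$ consists of all pairs $(u,\chi)$ with $\chi$ a character of the isotropy group of $G$ at $u$. In this case (4.6) is the description of $\operatorname{prim}C^*(G)$ conjectured by van Wyk and Williams.

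Amenability entered only through the surjectivity of $p$. Without it, the equivalence of (a), (b) and (c) still holds, and it describes the topology of the subspace $p(E)$.

## 5. Square roots and actions of abelian groups

The space $E$ is usually far from Hausdorff. For actions of abelian groups, a cocycle that is trivial on all the radicals at once lets us replace $E$ by a product of two Hausdorff spaces. The result is a C\*-algebraic counterpart of [11, (4.11)].

**5.1.** Let an abelian group $\Gamma$ act on a space $X$, and let $\omega:\Gamma\times\Gamma\to\mathbb T$ be a continuous normalized $2$-cocycle. The twisted crossed product $A=C_0(X)\rtimes_\omega\Gamma$ is the algebra of the twist $\Sigma=\Gamma\times X\times\mathbb T$ with product
$$(\alpha,\beta x,t)(\beta,x,t')=(\alpha+\beta,\,x,\,tt'\omega(\alpha,\beta)).$$
Set $\sigma(\alpha,\beta)=\omega(\alpha,\beta)\overline{\omega(\beta,\alpha)}$, an alternating bicharacter. Let $\Gamma_x$ be the stabilizer of $x$, and set
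$$S_x=\{\alpha\in\Gamma_x\mid\sigma(\alpha,\Gamma_x)=1\}.$$
Then $Z_x=S_x\times\mathbb T$ as a set. We assume that
$$\omega\equiv1\ \text{ on }S_x\times S_x\qquad\text{for every }x\in X.\tag{$**$}$$

Condition $(**)$ holds, for example, if $\Gamma=\mathbb R^d$, the stabilizers are connected, and $\omega=e^{iJ}$ for a real alternating form $J$.

It can also be arranged whenever $\Gamma$ is discrete and $-1$ is not in the group generated by the values of $\sigma$. Here we use the construction of [11, (4.2)]. That group has a divisible hull in $\mathbb T$ with no element of order two, and square roots in the hull are unique. Thus $\sigma^{1/2}$ is an alternating bicharacter that equals $1$ wherever $\sigma$ does. The quotient $\omega/\sigma^{1/2}$ is symmetric, hence a coboundary, so we may replace $\omega$ by $\sigma^{1/2}$.

**5.2.** For $(x,\theta)\in X\times\widehat\Gamma$, the rule $\chi_{x,\theta}(\alpha,t)=t\,\theta(\alpha)$ defines a character of $Z_x$, by $(**)$. The resulting map $X\times\widehat\Gamma\to E$ is surjective, because characters of $S_x$ extend to $\Gamma$.

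Conjugation by $(\gamma,x,1)$ sends $(\alpha,x,t)$ to $(\alpha,\gamma x,t\sigma(\gamma,\alpha))$. Hence the preimages of the orbits of $E$ are the sets
$$O(x,\theta)=\big\{(\gamma x,\ \theta\,\sigma(\cdot,\gamma)\,\eta)\ \big|\ \gamma\in\Gamma,\ \eta\in S_x^\perp\big\}.$$

**Theorem.** *Under the assumption $(**)$, the rule $(x,\theta)\mapsto p(x,\chi_{x,\theta})$ defines a continuous open surjection*
$$X\times\widehat\Gamma\longrightarrow\operatorname{prim}\big(C_0(X)\rtimes_\omega\Gamma\big).$$
*Two pairs have the same image if and only if the corresponding sets $O(x,\theta)$ have the same closure.*

*Proof.* Let $Y$ be a union of sets $O(x,\theta)$. By (1.2), it suffices to show that $h(Y)=\overline Y$. A convergent sequence in $X\times\widehat\Gamma$ maps to a $\rightsquigarrow$-convergent sequence in $E$, so $\overline Y\subseteq h(Y)$ by (4.1).

Let $(y,\theta)\in h(Y)$. By (4.6) and (2.4), there are $(x_n,\theta_n)\in Y$ with $x_n\to y$ such that the groups $K_n=\ker\chi_{x_n,\theta_n}$ converge to a group $K$ with $K\cap Z_y\subseteq\ker\chi_{y,\theta}$.

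Omitting the coordinate in $X$, we regard the $K_n$, and hence $K$, as closed subgroups of the direct product $\Gamma\times\mathbb T$. Since $K\cap\mathbb T$ is trivial,
$$K=\{(\alpha,\overline{\kappa(\alpha)})\mid\alpha\in S\}$$
for a closed subgroup $S\subseteq\Gamma_y$ and a character $\kappa$ of $S$. The condition on $K\cap Z_y$ says that $\theta=\kappa$ on $S\cap S_y$.

Passage to annihilators is continuous for the Fell topology on closed subgroups [7], so $K_n^\perp\to K^\perp$ in $\widehat\Gamma\times\mathbb Z$. Let $\theta'\in\widehat\Gamma$ extend $\kappa$. Then $(\theta',1)\in K^\perp$, and so $\theta'$ is a limit of characters $\theta'_n\in\theta_nS_{x_n}^\perp$. Hence $(y,\theta')\in\overline Y$.

The fiber of $\overline Y$ over $y$ therefore contains the coset $\theta'S^\perp$. This fiber is closed, and it is invariant under multiplication by $\sigma(\cdot,\gamma)$ for $\gamma\in\Gamma_y$. These characters and $S^\perp$ generate a dense subgroup of the annihilator of
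$$\{\alpha\in S\mid\sigma(\alpha,\Gamma_y)=1\}=S\cap S_y .$$
Thus the fiber contains $\theta'(S\cap S_y)^\perp$, and in particular it contains $\theta$. ∎

For $\omega\equiv1$, this is the theorem of Williams [21]. The last paragraph of the proof is the analog of the comparison of radicals in [11, (4.8)].

## 6. Higher rank graphs and metabelian groups

We close by making (4.6) explicit for two classes of algebras. Neither requires a hypothesis on $-1$.

**6.1.** Let $T$ be an action of $\mathbb N^k$ on a space $X$ by local homeomorphisms. The Deaconu–Renault groupoid
$$G=\{(x,m-n,y)\mid T^mx=T^ny\}$$
is étale and amenable [19]. Its isotropy group at $x$ is a subgroup $\operatorname{Per}(x)$ of $\mathbb Z^k$. Let $\omega$ be a continuous normalized $2$-cocycle on $G$, let $\omega_x$ be its restriction to $\operatorname{Per}(x)$, and set
$$S_x=\{l\in\operatorname{Per}(x)\mid\omega_x(l,l')=\omega_x(l',l)\text{ for all }l'\in\operatorname{Per}(x)\}.$$

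The space $E$ consists of the pairs $(x,\chi)$, where $\chi:S_x\to\mathbb T$ satisfies $\chi(l)\chi(l')=\omega_x(l,l')\chi(l+l')$. An arrow $\gamma$ from $x$ to $y$ sends $\chi$ to the function
$$l\longmapsto\chi(l)\;\omega\big((y,l,y),\gamma\big)\;\overline{\omega\big(\gamma,(x,l,x)\big)} .$$

We have $(x_i,\chi_i)\rightsquigarrow(x,\chi)$ exactly when $x_i\to x$ and the following holds. Whenever $T^mx=T^nx$ and $m-n\in S_x$, the values $\chi_i(m-n)$ tend to $\chi(m-n)$ along those indices $i$ for which $T^mx_i=T^nx_i$ and $m-n\in S_{x_i}$.

With these data, (4.6) describes all ideals of $C^*(G,\omega)$. In particular, this algebra is simple if and only if every orbit in $E$ is dense; compare [2, 17]. By [16], the twisted C\*-algebra of any row-finite $k$-graph without sources is of this form.

**6.2.** Let $\Gamma$ be a group with a closed abelian normal subgroup $N$ such that $\Gamma/N$ is abelian. For $\phi\in\widehat N$, let $\Gamma_\phi$ be the stabilizer of $\phi$ under conjugation, and set
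$$Z(\phi)=\{g\in\Gamma_\phi\mid\phi(ghg^{-1}h^{-1})=1\text{ for all }h\in\Gamma_\phi\}.$$
Let $E(\Gamma)$ be the set of pairs $(\phi,\chi)$, where $\chi$ is a character of $Z(\phi)$ extending $\phi$. The group $\Gamma$ acts on $E(\Gamma)$ by conjugation.

Write $(\phi_n,\chi_n)\rightsquigarrow(\phi,\chi)$ if $\phi_n\to\phi$ and $\chi_{n_j}(g_j)\to\chi(g)$ whenever $g_j\in Z(\phi_{n_j})$ and $g_j\to g\in Z(\phi)$. Topologize $E(\Gamma)$ as in (2.3).

**Theorem.** *For every second countable locally compact metabelian group $\Gamma$, there is a continuous open surjection $E(\Gamma)\to\operatorname{prim}C^*(\Gamma)$ whose fibers are the sets of points with a common orbit closure. The closure of an invariant subset of $E(\Gamma)$ consists of the $\rightsquigarrow$-limits of its sequences.*

*Proof.* Let $G=(\Gamma/N)\ltimes\widehat N$. This groupoid is amenable and has abelian isotropy. Let $\Sigma$ be the quotient of $(\Gamma\ltimes\widehat N)\times\mathbb T$ by the subgroup bundle
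$$\{(n,\phi,\overline{\phi(n)})\mid n\in N,\ \phi\in\widehat N\}.$$
Then $\Sigma$ is a twist over $G$, and $C^*(\Gamma)\cong C^*(G;\Sigma)$; see [12, 13].

The isotropy group of $\Sigma$ at $\phi$ is $(\Gamma_\phi\times\mathbb T)/N$, and its center is $(Z(\phi)\times\mathbb T)/N$. The characters of the center that are the identity on $\mathbb T$ correspond to the characters of $Z(\phi)$ extending $\phi$. This identifies $E$ with $E(\Gamma)$, equivariantly.

The quotient map onto $\Sigma$ is open, so a convergent sequence in $\Sigma$ lifts to a convergent sequence after passage to a subsequence. Hence the two relations $\rightsquigarrow$ agree, and (4.6) applies. ∎

**6.3 Remark.** The same proof works whenever $\Gamma/N$ is amenable and all the groups $\Gamma_\phi/N$ are abelian. No type I assumption is made, the orbits in $\widehat N$ need not be locally closed, and the extension of $\Gamma/N$ by $N$ need not split.
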